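# Identities and finite presentability of hypoplactic monoids in all Cartan types

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cain, Guilherme and Malheiro attached a hypoplactic monoid to every seminormal crystal. For the standard crystal of type $\mathsf C_n$, they proved that this monoid satisfies a nontrivial identity exactly when $n=2$, and that it is never finitely presented. We determine all identities of the hypoplactic monoid of every nontrivial finite-dimensional representation of every complex simple Lie algebra. Only three varieties occur: the hypoplactic variety, the Baxter variety, and the variety of all monoids. For irreducible representations, we prove that the monoid is finitely presented exactly for the symmetric powers of the vector representation of $\mathfrak{sl}_n$ and their duals.

## 1. Introduction

### Known results

The monoid $\operatorname{hypo}(B)$ of a seminormal crystal $B$ was defined in [CGM]; we recall the definition in §2. The standard crystal of type $\mathsf A$ gives the classical hypoplactic monoid of Krob and Thibon [KT], up to reversal of words. For the standard crystal $\mathcal C_n$ of type $\mathsf C_n$, the following is proved in [CGM, §§9.5–9.6].

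* The monoid $\operatorname{hypo}(\mathcal C_2)$ satisfies $xyxyxy=xyyxxy$, and all its identities satisfy condition (Bax) below.
* For $n\ge3$, the monoid $\operatorname{hypo}(\mathcal C_n)$ contains a free monoid of rank two.
* For $n\ge 2$, the monoid $\operatorname{hypo}(\mathcal C_n)$ is not finitely presented.

Later work compares the plactic and hypoplactic constructions [G] and studies quasi-crystals of type $\mathsf A$ [CMRR]. To my knowledge, identities and finite presentability have been treated only for the standard crystals of types $\mathsf A$ and $\mathsf C$, and the full set of identities of $\operatorname{hypo}(\mathcal C_2)$ has not been determined.

Two known varieties will appear. An identity $u=v$ is *balanced* if each variable occurs equally often on both sides.

**(Hyp)** The variety $\mathbf H$ generated by a classical hypoplactic monoid of rank at least two satisfies $u=v$ if and only if the identity is balanced and $u,v$ have the same subsequences of length two [CMR1, Theorem 4.1].

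**(Bax)** The variety $\mathbf{Bax}$ generated by the Baxter monoid satisfies $u=v$ if and only if the identity is balanced and the following holds for all distinct variables $x,y$ occurring in it: $u$ and $v$ have equally many $x$'s before the first $y$, and equally many $x$'s after the last $y$. This variety is defined by
$$xzyt\,xy\,rxsy=xzyt\,yx\,rxsy,\qquad xzyt\,xy\,rysx=xzyt\,yx\,rysx. \tag{1}$$
See [CMR2, Theorems 4.3 and 4.18], and independently [HZ, CJKM].

These descriptions show that $\mathbf H\subsetneq\mathbf{Bax}$.

### New results

Let $\Phi$ be a finite irreducible root system, with simple roots $(\alpha_i)_{i\in I}$ and any weight lattice in the sense of [CGM]. The *label* of a weight $\mu$ is the tuple of integers $\mu_i=\langle\mu,\alpha_i^\vee\rangle$. We write $\omega_i$ for the $i$-th unit label.

A *normal crystal* is a finite disjoint union of highest weight crystals $B(\lambda)$, that is, the crystal of a finite-dimensional representation. Let $P(B)$ be the set of nonzero labels of the highest weights of $B$. Say that $B$ has *row type* if $\Phi$ has type $\mathsf A_r$ and either $P(B)\subseteq\mathbb N\omega_1$ or $P(B)\subseteq\mathbb N\omega_r$.

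**Theorem A.** *Let $B$ be a normal crystal with $P(B)\neq\varnothing$.*

1. *If $B$ has row type, then $\operatorname{hypo}(B)$ generates $\mathbf H$.*
2. *If $\Phi$ has rank two, $|P(B)|=1$, and $B$ does not have row type, then $\operatorname{hypo}(B)$ generates $\mathbf{Bax}$.*
3. *In all other cases, two elements of $B$ freely generate a free submonoid of $\operatorname{hypo}(B)$.*

*The monoid has polynomial growth in cases 1 and 2, and exponential growth in case 3.*

**Theorem B.** *Let $\lambda$ be a dominant weight with nonzero label. Then $\operatorname{hypo}(B(\lambda))$ is finitely presented if and only if $B(\lambda)$ has row type.*

For nontrivial irreducible representations, the classification is therefore as follows.

| Crystal $B(\lambda)$ | Variety generated | Finitely presented |
|---|---|---|
| type $\mathsf A_r$, label $k\omega_1$ or $k\omega_r$ | $\mathbf H$ | yes |
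| all others in types $\mathsf A_2$, $\mathsf B_2=\mathsf C_2$, $\mathsf G_2$ | $\mathbf{Bax}$ | no |
| all others in rank at least three | all monoids | no |

The three results of [CGM] listed above follow by taking $B=\mathcal C_n$. Theorem A gives more even for $\mathcal C_2$: the necessary conditions found in [CGM] are sufficient, and (1) is a basis of identities. We do not decide finite presentability for disconnected crystals.

## 2. Preliminaries

### Crystals

Write $W$ for the Weyl group and $w_0$ for its longest element. Put $Q_+=\sum_i\mathbb N\alpha_i$, where $0\in\mathbb N$, and $a_{ij}=-\langle\alpha_j,\alpha_i^\vee\rangle$ for $i\ne j$. The crystal operators are $e_i,f_i$, with string lengths $\varepsilon_i,\varphi_i$. Put $f_i^{\max}x=f_i^{\varphi_i(x)}x$, and define $e_i^{\max}$ similarly. If $\varepsilon_i(x)=0$, then $\operatorname{wt}f_i^{\max}x=s_i\operatorname{wt}x$. We use Kashiwara's tensor product convention.

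We need four standard facts.

**(F1)** [K1] The crystal $B(\lambda)$ has a unique highest element $b_\lambda$, which generates it under the $f_i$. It has a unique lowest element, of weight $w_0\lambda$. Its weights form a $W$-stable subset of $\lambda-Q_+$ and have norm at most $|\lambda|$. Its coloured graph depends only on the label of $\lambda$. Reversing arrows and negating weights gives $B(-w_0\lambda)$.

**(F2)** [K1] Keeping only the colours in $J\subseteq I$ turns a normal crystal into a normal crystal for the subsystem on $J$. We speak accordingly of $J$-components, $J$-highest elements and $J$-labels.

**(F3)** If $s_{i_m}\cdots s_{i_1}$ is a reduced expression of $w_0$, then $f_{i_m}^{\max}\cdots f_{i_1}^{\max}x$ is the lowest element for every $x\in B(\lambda)$. This is the dual form of the string parametrization [L3, §1].

**(F4)** [L1, L2, K2] The elements $x\in B(\lambda)$ are realized by distinct piecewise linear paths $\pi_x$, up to reparametrization, with $\pi_{b_\lambda}(t)=t\lambda$ for $0\le t\le1$. Tensor products correspond to concatenation. The successive segments of $\pi_x$ are positive multiples of elements of $W\lambda$ that increase in the dominance order. If $h_i(t)=\langle\pi_x(t),\alpha_i^\vee\rangle$, then $\varepsilon_i(x)=-\min h_i$. If $h_i$ is nondecreasing and $0\le r\le h_i(1)$, then $f_i^rx$ has path $\pi_x(t)-\min(h_i(t),r)\alpha_i$.

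We often use the following weight test.

**(T)** *Suppose that $z$ lies in a $J$-component of highest weight $\mu$, and that $\operatorname{wt}z=v(\mu-\beta)$ with $v\in W_J$. If $k\in J$ and $\beta-v^{-1}\alpha_k\notin Q_+$, then $\varepsilon_k(z)=0$.*

Indeed, otherwise $v^{-1}(\operatorname{wt}z+\alpha_k)$ would be a weight of that component outside $\mu-Q_+$.

### The hypoplactic monoid

We use the signature rule of [CGM, §§5–7]. Elements of $B$ are called *letters*. The weight of a word in $B^*$ is the sum of the weights of its letters. Its *$i$-signature* is obtained by replacing each letter $x$ by $-^{\varepsilon_i(x)}+^{\varphi_i(x)}$, without cancellation.

If some $+$ precedes some $-$, the word has an *$i$-inversion*. In that case $\varepsilon_i=\varphi_i=\infty$, and $e_i,f_i$ are undefined on it. Otherwise the word is *$i$-free*, and $\varepsilon_i,\varphi_i$ count its minus and plus signs. Then $e_i$ acts on the letter supplying the last $-$, and $f_i$ acts on the letter supplying the first $+$, when these signs exist.

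Let $K(u)$ be the connected component of a word $u$ under these operators. Write $u\sim v$ if there is a bijection $K(u)\to K(v)$ that sends $u$ to $v$, commutes with the operators, and preserves $\operatorname{wt},\varepsilon_i,\varphi_i$. This is a congruence [CGM, Theorem 7.3], and $\operatorname{hypo}(B)=B^*/{\sim}$.

The following properties are immediate from the definitions.

**(W1)** A word has $\varepsilon_i=0$ if and only if all its letters do. Successive applications of $f_i$ then exhaust its letters from left to right.

**(W2)** If $u\sim v$, every sequence of operators defined on $u$ is defined on $v$, and the results are congruent.

**(W3)** If an operator changes position $t$ of a word, it makes the same change in every subsequence containing that position. Whenever it is defined, it agrees with the tensor product operator.

**Lemma 2.1.** *Let $B,B'$ be normal crystals for the same Dynkin diagram, and let $\theta:B^*\to B'^*$ be a homomorphism. Suppose that, on letters, $\theta$ preserves signatures and commutes with the operators. Suppose also that on each component of $B$ it is injective and has constant length. If $\theta u\sim\theta v$ and $\operatorname{wt}u=\operatorname{wt}v$, then $u\sim v$. In particular, every balanced identity of $\operatorname{hypo}(B')$ holds in $\operatorname{hypo}(B)$.*

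*Proof.* The map $\theta$ preserves signatures and commutes with the operators on all words. Throughout $K(u)$, the letter in a given position stays in one component of $B$. Hence $\theta$ maps $K(u)$ bijectively onto $K(\theta u)$, and likewise for $v$. Composing gives a bijection $K(u)\to K(v)$ that respects the operators and all $\varepsilon_i,\varphi_i$. It preserves the weight of $u$, so by connectedness it preserves all weights. ∎

### Rows

Let $[n]=\{1,\dots,n\}$ be the standard crystal of $\mathfrak{gl}_n$. An $i$-inversion in $[n]^*$ is a subsequence $i\,(i+1)$. The *content* of a word records the multiplicity of each value. By [CGM, §8] and [N, §4.2], with words reversed, we have:

**(A)** Two words in $[n]^*$ are congruent if and only if they have the same content and, for every pair $c<c'$ consecutive among the values that occur, $cc'$ is a subsequence of both or of neither.

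A *row* is a weakly decreasing word in $[n]^*$. The rows of length $k$ have no inversions and form the component of $1^k$. By (W3), they form the crystal $B(k\omega_1)$.

Suppose that $B$ has row type. After reversing the numbering of the diagram if necessary, we may assume $P(B)\subseteq\mathbb N\omega_1$. Sending each letter to its row gives a homomorphism $\theta:B^*\to[n]^*$ satisfying the hypotheses of Lemma 2.1.

## 3. Free submonoids

The next lemma develops an idea used for the letters $1,\bar2$ in [CGM, §9.5]: compare how far the operators of two colours have advanced through a word.

**Lemma 3.1.** *Let $J=\{i,j\}$ be an edge of the Dynkin diagram. Let $x,y$ be $J$-highest letters with distinct nonzero $J$-labels. Then $x,y$ freely generate a free submonoid of $\operatorname{hypo}(B)$, unless the bond is simple and both labels lie on the same coordinate axis.*

*Proof.* Name $i,j$ so that $\varphi_j(x)+\varphi_j(y)>0$. Put $a=a_{ij}$ and $d=a_{ji}$.

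Let $z$ be a $J$-highest letter, with $p=\varphi_i(z)$ and $q=\varphi_j(z)$. We claim that, for $0\le r\le q$ and $0\le l\le p+ar$,
$$\varepsilon_i(f_j^rz)=0,\qquad \varphi_i(f_j^rz)=p+ar,\qquad \varepsilon_j(f_i^lf_j^rz)=\max(0,r-dl). \tag{2}$$
Use (F4) in the $J$-component of $z$, and put $h=\min(qt,r)$. The $i$-height of the path of $f_j^rz$ is the nondecreasing function $pt+ah$. This proves the first two formulas. The $j$-height of the path of $f_i^lf_j^rz$ is
$$g(t)=qt-2h+d\min(pt+ah,l)\ \ge\ -h+d\min(ah,l)\ \ge\ \min(0,dl-r).$$
Moreover $g(0)=0$, and $g(r/q)\le dl-r$ when $r>0$. This proves the third formula.

Define a word $\sigma(z)$ in two symbols $\mathsf i,\mathsf j$ as follows. It has $p+aq$ symbols $\mathsf i$ and $q$ symbols $\mathsf j$, and its $r$-th $\mathsf j$ is preceded by exactly $\lceil r/d\rceil$ symbols $\mathsf i$. Extend $\sigma$ multiplicatively.

We show that, for words $w=z_1\cdots z_m$ in $J$-highest letters, $\sigma(w)$ is determined by the congruence class of $w$. The total numbers of the two symbols are $\varphi_i(w)+a\varphi_j(w)$ and $\varphi_j(w)$, so these are determined.

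Let $(p_t,q_t)$ be the $J$-label of $z_t$. Given $1\le k\le\varphi_j(w)$, write $k=q_1+\dots+q_{s-1}+r$ with $1\le r\le q_s$. Then
$$f_j^kw=(f_j^{q_1}z_1)\cdots(f_j^{q_{s-1}}z_{s-1})(f_j^rz_s)\,z_{s+1}\cdots z_m.$$
By (2) and (W1), the least $l$ for which $\varepsilon_j(f_i^lf_j^kw)=0$ is
$$\sum_{t<s}(p_t+aq_t)+\lceil r/d\rceil .$$
Indeed, for smaller $l$ the $s$-th letter has $\varepsilon_j>0$, while for this $l$ every letter has $\varepsilon_j=0$. This number is an invariant by (W2). It is also the number of symbols $\mathsf i$ before the $k$-th $\mathsf j$ of $\sigma(w)$. Thus $\sigma(w)$ is an invariant.

Two nonempty words freely generate a free monoid unless they are powers of a common word [Lo, Chapter 1]. So it remains to consider the case where $\sigma(x)$ and $\sigma(y)$ are powers of a word $\tau$. The labels are then proportional, and $\tau$ contains $\mathsf j$. Since the labels differ, we may assume $\sigma(x)=\tau^n$ with $n\ge2$.

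The word $\sigma(x)$ starts with $\mathsf i$ and has no factor $\mathsf{ii}$ between two occurrences of $\mathsf j$. Hence $\tau$ ends with $\mathsf j$. For the label $(p,q)$ of $x$, this gives $p+aq=\lceil q/d\rceil$ with $q\ge2$. Therefore $p=0$ and $a=d=1$, which is the excluded case. ∎

**Proposition 3.2.** *Part 3 of Theorem A holds.*

*Proof.* In rank one, every normal crystal has row type. In rank two, apply Lemma 3.1 to the highest elements of $B$.

Suppose that the rank is at least three and that no two letters freely generate a free submonoid. We show that $B$ has row type.

Choose a simple bond $J=\{i,j\}$ as follows. In type $\mathsf A$, take $J=\{1,2\}$. In every other type, take $J$ inside a subdiagram $D$ of type $\mathsf B_3$, $\mathsf C_3$ or $\mathsf D_4$. Name its vertices so that $j$ has a neighbour $k\notin J$. Since the diagram is a tree, $k$ is not adjacent to $i$.

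Let $S$ be the set of nonzero $J$-labels of $J$-highest letters. By Lemma 3.1, either $S$ lies on one axis, or $S=\{(p,q)\}$ with $p,q>0$.

Suppose the latter. Choose an $\{i,j,k\}$-highest letter $x$ whose weight $\mu$ has nonzero $\{i,j,k\}$-label.

* If $\mu_j=0$, then $\mu_i=0$ by the form of $S$, so $\mu_k>0$. By (T), $f_kx$ is $J$-highest. Its $J$-label is $(0,a_{jk})\notin S$, a contradiction.
* If $\mu_j>0$, then $\mu_i=p$. The letter $f_k^{\max}f_jx$ has weight $s_k(\mu-\alpha_j)$. It is $J$-highest by (T), since neither $\alpha_j-s_k\alpha_i$ nor $\alpha_j-s_k\alpha_j$ lies in $Q_+$. Its $i$-label is $p+1$, again a contradiction.

Thus $S$ lies on one axis.

Let $\lambda$ be a highest weight of $B$ with nonzero label. Every $J$-dominant $\mu\in W\lambda$ is the weight of a $J$-highest letter, since $\mu+\alpha_i$ and $\mu+\alpha_j$ have norm greater than $|\lambda|$. As $W\alpha_i$ spans the same space as $\Phi$, some such $\mu$ has a nonzero $J$-label $(p,q)$.

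Outside type $\mathsf A$, the longest element $w_0^D$ acts as $-1$ on the roots of $D$. Hence $w_0^Jw_0^D\mu$ has $J$-label $(q,p)$. This contradicts the fact that $S$ lies on one axis.

In type $\mathsf A_{n-1}$, write $\lambda=(\ell_1\ge\dots\ge\ell_n)$ in the usual coordinates. Then $(\ell_a-\ell_b,\ell_b-\ell_c)\in S\cup\{0\}$ for all $a<b<c$. If $S$ lies on the first axis, every such $\lambda$ has $\ell_2=\dots=\ell_n$. If it lies on the second, every such $\lambda$ has $\ell_1=\dots=\ell_{n-1}$. So $B$ has row type. ∎

## 4. The Baxter identities in rank two

In this section $B=B(\lambda)$, the label of $\lambda$ is nonzero, and $b=b_\lambda$. Call a two-letter word $xy$ *standard* if $x\otimes y$ lies in the component of $b\otimes b$ in the ordinary tensor product $B\otimes B$.

**Lemma 4.1.** *If $x$ is lowest or $y$ is highest, then $xy$ is standard. If both $xy$ and $yx$ are standard, then $x=y$.*

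*Proof.* Raising operators act on the first factor of $x\otimes b$, so they connect it to $b\otimes b$. If $x$ is lowest, then $e_i(x\otimes y)=x\otimes e_iy$ whenever $e_iy$ is defined. This connects $x\otimes y$ to $x\otimes b$, and proves the first assertion.

If $xy$ is standard, the concatenation of $\pi_x$ and $\pi_y$ belongs to the path model of $B(2\lambda)$. Normalize directions of segments to lie in $W\lambda$. By (F4), every direction of $\pi_x$ is then at most every direction of $\pi_y$ in the dominance order. If $yx$ is also standard, all these directions coincide. The two paths are then the same straight segment, so $x=y$. ∎

**Proposition 4.2.** *Suppose that $\Phi$ has rank two. If the letters $x,y$ both occur in $p\in B^*$ and both occur in $q\in B^*$, then $pxyq\sim pyxq$.*

*Proof.* We may assume that $x\neq y$ and, by Lemma 4.1 and symmetry, that $xy$ is not standard. In the word $pxyq$, fix a position $s$ holding an $x$ of $p$, and a position $t$ holding a $y$ of $q$. Call the two positions between $p$ and $q$ the *middle*.

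Let $\Omega$ be the set of words $w$ of this length whose letters $w[s]w[t]$ form a nonstandard word. By (W3), $\Omega$ is closed under the operators. It is also closed under the involution $w\mapsto w^*$ that exchanges the two middle letters. Call the middle *$i$-pure* if its $i$-signature does not contain both signs.

The key observation is the following, where $I=\{i,j\}$.

> (†) If $w\in\Omega$ is $i$-free and its middle is not $i$-pure, then both $w$ and $w^*$ have a $j$-inversion.

Indeed, the hypotheses force $\varphi_i(w[s])=0$ and $\varepsilon_i(w[t])=0$. By Lemma 4.1, $w[s]$ is not lowest and $w[t]$ is not highest. Hence $\varphi_j(w[s])>0$ and $\varepsilon_j(w[t])>0$.

Call $w\in\Omega$ *good* if, for each $i$, either its middle is $i$-pure or both $w$ and $w^*$ have an $i$-inversion. If $w$ is good, so is $w^*$, and the two words have the same $\operatorname{wt},\varepsilon_i,\varphi_i$. The word $pxyq$ is good: if its middle is not $i$-pure, then $p$ supplies a $+$ and $q$ supplies a $-$.

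Let $w$ be good and $i$-free. Its middle is $i$-pure, so $w$ and $w^*$ have the same $i$-signature on each of the three blocks: prefix, middle and suffix. List their $i$-strings from the top as
$$w_0,\dots,w_m\qquad\text{and}\qquad w'_0,\dots,w'_m.$$
For every $l$, the words $w_l$ and $w'_l$ agree outside the middle, have the same weight, and have the same $i$-signature on each block. There are two cases.

(a) *The middle of $w_l$ is $i$-pure.* Its two letters are then both at the top, or both at the bottom, of their $i$-strings. The same alternative holds for $w'_l$, so $w'_l=w_l^*$. Moreover, $w_l$ is good. Otherwise its middle would not be $j$-pure and one of $w_l,w_l^*$ would be $j$-free. Then (†), with the colours exchanged, would give an $i$-inversion in $w_l$.

(b) *The middle of $w_l$ is not $i$-pure.* Then $w_l$ is not good. By (†), both $w_l$ and $w'_l$ have a $j$-inversion.

Let $\Omega'$ consist of the good words together with all these strings, for both colours. Define $\psi(w)=w^*$ on good words, and $\psi(w_l)=w'_l$ on each string.

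This is well defined. Every good word on a string falls under (a), so the two rules agree, and the second does not depend on the good word chosen on the string. By (b), a word of $\Omega'$ that is not good is free for only one colour, so it lies on only one string.

By (a) and (b), $\Omega'$ is closed under all operators, and $\psi$ commutes with them and preserves $\operatorname{wt},\varepsilon_i,\varphi_i$. The construction is symmetric in $w$ and $w^*$, so $\psi$ is an involution. It therefore restricts to an isomorphism $K(pxyq)\to K(pyxq)$ sending $pxyq$ to $pyxq$. ∎

**Corollary 4.3.** *In rank two, $\operatorname{hypo}(B(\lambda))$ satisfies the identities (1).*

*Proof.* Substitute words for the variables, say $X$ for $x$ and $Y$ for $y$. Every letter of $XY$ occurs both before and after the central factor $XY$. Turn this factor into $YX$ by adjacent transpositions, applying Proposition 4.2 to each. ∎

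## 5. Detecting the position of a letter

In this section $B=B(\lambda)$, the label of $\lambda$ is nonzero, and $B$ does not have row type. In particular, the rank is at least two. Put
$$b=b_\lambda,\qquad S=\{i:\lambda_i>0\},\qquad L=I\setminus S.$$
For $i\in S$, let $Y_i$ be the $L$-component of $f_ib$.

**Lemma 5.1.** *For each $i\in S$ there are $y\in Y_i$, $j\in S$ and $k\ne j$ such that*
$$\varepsilon_j(y)=0,\qquad \varepsilon_k(y)>0,\qquad \varepsilon_k(f_j^{\max}y)=0.$$

*Proof.* Suppose first that $|S|\ge2$. Choose $j\in S\setminus\{i\}$ nearest to $i$, and let $i=i_1,\dots,i_t=k,j$ be the path from $i$ to $j$ in the diagram. Then $i_2,\dots,i_t\in L$. The letter $y=f_{i_t}\cdots f_{i_1}b$ is defined, because at each step the weight pairs positively with the next coroot. It lies in $Y_i$ and has $\varepsilon_k(y)>0$. Its weight is $\lambda-\beta$, where $\beta$ does not involve $\alpha_j$. Both $\alpha_j$ and $s_j\alpha_k$ involve $\alpha_j$, so (T) gives the two required vanishings.

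Now suppose that $S=\{i\}$, and take $j=i$. We claim that there are a neighbour $k$ of $i$ and a root $\beta\in W_L\alpha_i$ with
$$\langle\beta,\alpha_k^\vee\rangle>0,\qquad \beta\ne s_i\alpha_k. \tag{3}$$

* If $i$ has a multiple bond to a vertex $k$, take $\beta=s_k\alpha_i$.
* If $i$ has two neighbours $k,k'$, take $\beta=s_ks_{k'}\alpha_i$.
* Otherwise $i$ is a leaf, joined to $k$ by a simple bond. The diagram is not of type $\mathsf A$, since $B$ does not have row type. Follow it from $i$ through the first multiple bond or branching. This gives a subdiagram of type $\mathsf B_s$ or $\mathsf C_s$ with $s\ge3$, or $\mathsf D_s$ with $s\ge4$. In its usual coordinates, $\alpha_i=\epsilon_1-\epsilon_2$ and $\alpha_k=\epsilon_2-\epsilon_3$. Take $\beta=\epsilon_1+\epsilon_2$.

This proves the claim. Since $W_L$ fixes $\lambda$, the component $Y_i$ contains a letter $y$ of weight $\lambda-\beta$. By (3), $\varepsilon_k(y)>0$ and $\beta\neq\alpha_i$.

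The only lowering operator defined on $b$ is $f_i$. Hence, for every weight $\mu\ne\lambda$ of $B$, the coefficient of $\alpha_i$ in $\lambda-\mu$ is positive. But $\beta-\alpha_i$ and $\beta-s_i\alpha_k$ are nonzero and have $\alpha_i$-coefficient at most zero. So neither $\lambda-\beta+\alpha_i$ nor $\lambda-\beta+s_i\alpha_k$ is a weight. The first fact gives $\varepsilon_i(y)=0$. Applying $s_i$ to the second gives $\varepsilon_k(f_i^{\max}y)=0$. ∎

**Lemma 5.2.** *Let $y$ be as in Lemma 5.1. If $u,u'\in\{b,y\}^*$ and $uyb^c\sim u'yb^{c'}$, then $c=c'$.*

*Proof.* Let $r$ be the largest integer with $\varepsilon_k(f_j^ry)>0$, so that $0\le r<\varphi_j(y)$. By (T), $\varepsilon_k(f_j^sb)=0$ for $0\le s\le\lambda_j$.

Put $w=uyb^c$. By (W1), the largest $l$ with $\varepsilon_k(f_j^lw)\ne0$ is
$$\varphi_j(u)+r=\varphi_j(w)-\varphi_j(y)-c\lambda_j+r.$$
Both this number and $\varphi_j(w)$ are invariants of the class of $w$. Since $\lambda_j>0$, they determine $c$. ∎

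## 6. Proof of Theorem A

Part 3 is Proposition 3.2. For the other parts, choose a component $B(\lambda)$ with nonzero label and put $b=b_\lambda$. The monoid $\operatorname{hypo}(B(\lambda))$ is a submonoid of $\operatorname{hypo}(B)$. The powers of $b$ have distinct weights, so every identity of either monoid is balanced. In the substitutions below, variables not mentioned are sent to the empty word.

*Part 1.* Apply Lemma 2.1 to the row map $\theta$. The criterion (Hyp) is invariant under reversal of words, so $\operatorname{hypo}(B)\in\mathbf H$.

Conversely, choose $i$ with $\lambda_i>0$. For distinct variables $x,x'$, substitute $x\mapsto b$ and $x'\mapsto f_i^{\max}b$. The image of a word has an $i$-inversion exactly when $xx'$ is a subsequence of that word. Thus every identity of $\operatorname{hypo}(B)$ satisfies (Hyp).

*Part 2.* Define $\theta:B^*\to B(\lambda)^*$ by erasing the letters of one-element components and identifying every other component with $B(\lambda)$ as a coloured graph. Lemma 2.1 and Corollary 4.3 give $\operatorname{hypo}(B)\in\mathbf{Bax}$.

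Conversely, let $u=v$ hold in $\operatorname{hypo}(B(\lambda))$, and let $x,x'$ be distinct variables occurring in it. Substitute $x\mapsto b$ and $x'\mapsto y$, with $y$ as in Lemma 5.1. By Lemma 5.2, $u$ and $v$ have equally many $x$'s after the last $x'$.

Dualizing the crystal and reversing words preserves inversions and exchanges $e_i$ with $f_i$. Hence $\operatorname{hypo}(B(-w_0\lambda))$ is anti-isomorphic to $\operatorname{hypo}(B(\lambda))$, and it satisfies the reversed identity. The dual crystal does not have row type either. The preceding argument, applied to it, shows that $u$ and $v$ have equally many $x$'s before the first $x'$. So $u=v$ satisfies (Bax).

*Growth.* By (Bax), in a monoid of $\mathbf{Bax}$ with $g$ generators, the value of a word of length at most $N$ is determined by at most $g+2g^2$ integers in $[0,N]$. This gives polynomial growth in cases 1 and 2. The free submonoid gives exponential growth in case 3. ∎

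## 7. Theorem B: failure of finite presentability

Keep the hypotheses and notation of §5. Call a word *rigid* if it is congruent only to itself. The operators are partial injections, so by (W2) rigidity is constant on each component $K(w)$.

As in [CGM, §9.6], we shall construct nonrigid words whose short factors are all rigid.

**Lemma 7.1.** *Every power of $b$ is rigid. So is $b^ayb^c$, for all $a,c\ge0$, $i\in S$ and $y\in Y_i$.*

*Proof.* By (W1), a word congruent to $b^a$ consists of highest letters. Its weight then forces it to be $b^a$.

For $l\in L$, the $l$-signature of $b$ is empty. Operators with colours in $L$ therefore act on $b^ayb^c$ by acting on $y$. So it suffices to prove that $u=b^a(f_ib)b^c$ is rigid. Let $w\sim u$.

*Step 1: every letter of $w$ lies on the $i$-string of $b$.* Fix $j\ne i$. Let $J=\{i,j\}$, and let $m$ be the order of $s_is_j$. Put
$$(j_1,\dots,j_m)=(j,i,j,\dots),\qquad v_t=s_{j_t}\cdots s_{j_1},\qquad \beta_t=v_{t-1}^{-1}\alpha_{j_t}.$$
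Then $v_m$ is the longest element of $W_J$. The $\beta_t$ are the $m$ positive roots of this subsystem, and $\beta_m=\alpha_i$. In particular, $\beta_t$ involves $\alpha_j$ for $t<m$.

For a letter $z$, put $z_0=z$ and $z_t=f_{j_t}^{\max}z_{t-1}$. Consider the conditions
$$\varepsilon_{j_t}(z_{t-1})=0\qquad(1\le t<m). \tag{4}$$
If the first $t$ of them hold, then $\operatorname{wt}z_t=v_t\operatorname{wt}z$. By (T) and induction on $t$, both $b$ and $f_ib$ satisfy (4). Apply the same successive operators to $u$ and $w$. By (W1) and (W2), every letter $z$ of $w$ satisfies (4).

Let $\mu$ be the highest weight of the $J$-component of such a letter $z$. By (F3), $\operatorname{wt}z_m=v_m\mu$. Therefore
$$v_{m-1}\operatorname{wt}z=\operatorname{wt}z_{m-1}\in v_m\mu+\mathbb Z\alpha_{j_m}=v_{m-1}\mu+\mathbb Z\alpha_{j_m}.$$
Thus $\operatorname{wt}z\in\mu+\mathbb Z\alpha_i$, and (T) gives $\varepsilon_j(e_i^{\max}z)=0$. This holds for every $j\ne i$, so $e_i^{\max}z=b$.

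*Step 2: $w=u$.* By Step 1, $\operatorname{wt}w=|w|\lambda-d\alpha_i$, where $d$ is the sum of the values of $\varepsilon_i$ on the letters of $w$. The vectors $\lambda$ and $\alpha_i$ are linearly independent, since $\lambda$ is nonzero and dominant and $i$ has a neighbour. Hence $|w|=|u|$ and $d=1$. In other words, $w=b^{a'}(f_ib)b^{c'}$ with $a'+c'=a+c$.

Apply operators with colours in $L$ to both words, to replace $f_ib$ by the letter supplied by Lemma 5.1. Lemma 5.2 then gives $c'=c$. ∎

**Proposition 7.2.** *If $B(\lambda)$ does not have row type and $\lambda$ has nonzero label, then $\operatorname{hypo}(B(\lambda))$ is not finitely presented.*

*Proof.* Put $Y=\{b\}\cup\bigcup_{i\in S}Y_i$. For each $k\in I$, choose a shortest path $i_1,\dots,i_t=k$ from $S$ to $k$, and put
$$y_k=f_{i_t}\cdots f_{i_1}b,\qquad x_k=e_ky_k.$$
Then $x_k,y_k\in Y$, with $\varphi_k(x_k)>0$ and $\varepsilon_k(y_k)>0$. For $m\ge1$, let
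$$w=\prod_{k\in I}b^mx_kb^my_k,$$
with the factors in any order.

The word $w$ has an inversion of every colour. Hence $bw$ and $wb$ each form a one-element component on which all $\varepsilon_k,\varphi_k$ are infinite. They have the same weight, so $bw\sim wb$. They are distinct, since their last letters differ.

A factor of $bw$ of length at most $m$ contains at most one letter other than $b$, so it is rigid by Lemma 7.1. Thus no valid relation with both sides of length at most $m$ can change $bw$. Since $m$ is arbitrary, $\sim$ is not finitely generated. Finite presentability does not depend on the finite generating set, so the result follows. ∎

## 8. Theorem B: finite presentations in row type

Let $B=B(\lambda)$ have type $\mathsf A_{n-1}$ and label $k\omega_1$, with $k\ge1$. Identify its letters with the rows of length $k$. The content of $w\in B^*$ means the content of $\theta(w)$. It determines the length and weight of $w$. By Lemma 2.1, criterion (A) for the images under $\theta$ is therefore sufficient for congruence in $B^*$.

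For $1\le r\le n$, let $X_r$ be the set of rows with entries at most $r$. Call a nonempty word in $X_r^*$ *$r$-full* if it has an $i$-inversion for every $i<r$. We need two observations.

* A nonempty word on which no $e_i$ is defined is $r$-full, where $r$ is its largest entry. Indeed, if $i+1$ occurs and $e_i$ is undefined, there is an $i$-inversion, so $i$ occurs too. The congruence class determines $r$, since there are inversions of exactly $r-1$ colours.
* Two $r$-full words of equal weight are congruent. If $r=n$, both have inversions of every colour. If $r<n$, their common label and the absence of the entry $n$ determine their content, and (A) applies.

Put $N_0=(4k+2)|B|$. Call an $r$-full word *compact* if it has an $r$-full factor of length at most $N_0$.

**Lemma 8.1.** *There is a finite set of valid relations that connects any two congruent compact $r$-full words, for every $r$.*

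*Proof.* Let $z,z'$ range over the $r$-full words of length at most $N_0$. Take the relations
$$zx=xz,\qquad zxy=zyx\qquad(x,y\in X_r).$$
They allow us to move a factor $z$ to the front of a word in $X_r^*$ and to permute the remaining letters arbitrarily.

For $\xi\in\mathbb N^{X_r}$, fix a word $[\xi]$ with these letter multiplicities. Consider the equation
$$\operatorname{wt}z+\operatorname{wt}[\xi]=\operatorname{wt}z'+\operatorname{wt}[\eta].$$
Every solution $(\xi,\eta)$ is the sum of a componentwise minimal solution $(\xi_0,\eta_0)$ and some minimal nonzero solutions $(\xi_t,\eta_t)$ of $\operatorname{wt}[\xi]=\operatorname{wt}[\eta]$. By Dickson's lemma, there are finitely many minimal solutions of each kind. Add the corresponding relations
$$z[\xi_0]=z'[\eta_0],\qquad z'[\xi_t]=z'[\eta_t].$$
All the chosen relations are valid, since they equate $r$-full words of equal weight. Together they transform $z[\xi]$ into $z'[\eta]$ for every solution $(\xi,\eta)$. ∎

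A *move* replaces a proper factor of a word by a congruent word of the same content. Moves preserve length and $r$-fullness.

**Lemma 8.2.** *Every $r$-full word $w$ of length greater than $N_0$ can be transformed by moves into a word with a proper $r$-full factor.*

*Proof.* At each stage, write $w^-$ for the current word without its last letter, and ${}^-w$ for the current word without its first letter.

Some letter $x$ occurs at least $4k+2$ times in $w^-$. Keep its first and last occurrences there. Replace $4k$ of the others by constant rows with the same total content, using four copies of $c^k$ for each entry $c$ of $x$, counted with multiplicity. The first and last positions of every value in $\theta(w^-)$ are unchanged, so this is a move by (A). We may therefore assume that $w^-$ contains at least four copies of a constant row $C=c^k$.

In any word, call a copy of $C$ *inner* if it is neither the first nor the last copy. Deleting an inner copy destroys no inversion. Criterion (A) also gives two rules.

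* An inner copy can be moved to the front of a word in $X_r^*$ if $c=r$ or the word has a $c$-inversion.
* An inner copy can be moved to the end if $c=1$ or the word has a $(c-1)$-inversion.

*Case 1: $c=r$, or $w^-$ has a $c$-inversion.* Apply the first rule in $w^-$. The result is $Cw_1$, where $w_1$ is $w$ with an inner copy of $C$ deleted. So $w_1$ is a proper $r$-full factor.

*Case 2: $c=1$, or ${}^-w$ has a $(c-1)$-inversion.* The factor ${}^-w$ contains at least three copies of $C$. Argue symmetrically, using the second rule.

*Case 3: neither case applies.* Since $w$ is $r$-full, its first letter contains $c-1$ and its last letter $y$ contains $c+1$. In particular, $w^-$ has a $(c-1)$-inversion. Apply the second rule twice in $w^-$, obtaining $pCCy$, where $p$ contains at least two copies of $C$.

Split the row $y$ as $y_>y_\le$, according as its entries are greater than $c$ or at most $c$. Form the rows
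$$y'=y_>\,c^{|y_\le|},\qquad y''=c^{|y_>|}\,y_\le,$$
both of length $k$. The words $CCy$ and $Cy'y''$ have the same content and both have a $c$-inversion. In each of them, the entries at most $c$ form a weakly decreasing subsequence, and so do the entries greater than $c$. They are therefore congruent by (A).

Since $|w|>3$, one more move gives $pCy'y''$. The prefix $pCy'$ has a $c$-inversion and at least three copies of $C$. The argument of Case 1 now applies. ∎

**Proposition 8.3.** *The monoid $\operatorname{hypo}(B)$ is finitely presented.*

*Proof.* Let $M$ bound the lengths of the sides of the relations in Lemma 8.1. Let $\approx$ be the congruence generated by all pairs $u\sim v$ with $|u|,|v|\le M$. We show that $\approx$ equals $\sim$.

First, $\approx$ is compatible with the operators, as in [CGM, §6.3]. Indeed, for a generating pair $(u,v)$, an operator defined on $puq$ acts in the same one of the three blocks of $puq$ and of $pvq$. If it acts in the middle block, it produces another generating pair.

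Consider the following statements.

* $(a_N)$: if $u\sim v$ and $|u|,|v|\le N$, then $u\approx v$.
* $(b_N)$: for every $r$, each $r$-full word of length at most $N$ is $\approx$-equivalent to a compact $r$-full word.

We show that $(b_N)$ implies $(a_N)$. The empty word is the only word with all signatures empty, so we may assume that $u,v$ are nonempty. Apply the same raising operators to both until none is defined. The resulting words $u',v'$ are congruent and $r$-full for the same $r$. By $(b_N)$ and Lemma 8.1, $u'\approx v'$. Applying the inverse operators gives $u\approx v$.

Statement $(b_N)$ is trivial for $N\le N_0$. Let $N>N_0$, and assume $(b_{N-1})$, hence also $(a_{N-1})$. Every move on a word of length $N$ is then an $\approx$-equivalence. By Lemma 8.2, an $r$-full word of length $N$ is $\approx$-equivalent to one with a proper $r$-full factor. Applying $(b_{N-1})$ to that factor proves $(b_N)$.

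By induction, $(a_N)$ holds for all $N$. ∎

Propositions 7.2 and 8.3 together prove Theorem B.
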